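\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{{\asymp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[$\SO(3)$ Homology Detects Planarity]{$\mathbf{SO(3)}$ Homology Detects Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\SO(3)$ homology of Cooper, Hogancamp and Krushkal is shown to decide whether a connected bridgeless ribbon graph in the $3$-sphere is planar, up to twisting its bands. This proves a corrected form of their planarity conjecture. The homology of every connected planar graph is computed from the chromatic polynomial of its dual.
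\end{abstract}

\maketitle

\section{Introduction}

In \cite{CHK} Cooper, Hogancamp and Krushkal used the categorified second Jones-Wenzl projector to assign a bigraded homology $H(\Gamma)$ to each ribbon graph $\Gamma\subset S^3$. For planar $\Gamma$ they proved that its Euler characteristic is a normalization of the chromatic polynomial of the dual graph, and they computed the homology for the duals of trees and cycles. They conjectured that planar graphs can be recognized from the groups in degrees $\leq 0$, and asked whether the homology determines the genus. In this paper we compute the homology of all connected planar graphs and prove that it characterizes planarity.

Let $\Gamma$ be connected and bridgeless, with first Betti number $b$ and flow polynomial $F_\Gamma$. Set
\begin{equation}\label{R}
R_\Gamma(x)=\Big(\frac{-x}{1-x}\Big)^{b}\,F_\Gamma\Big(-\frac{(1-x)^2}{x}\Big).
\end{equation}
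Our main result, theorem \ref{main}, states that \emph{$\Gamma$ can be made planar by twisting its bands if and only if the Poincar\'e series of $H(\Gamma;\Z/2)$ is a monomial times $(q+q^{-1})R_\Gamma(tq^2)$}. Twisting has to be allowed because it only shifts the grading, and bridges have to be excluded because a planar graph with a bridge has zero homology. After contracting a maximal tree one obtains an exact planarity test for every connected ribbon graph (corollary \ref{test}). The criterion conjectured in \cite{CHK} fails in both directions, and the genus is not determined by the homology (section \ref{examples}).

Scharlemann and Thompson \cite{ST} characterized planar embeddings by the fundamental groups of the complements of all subgraphs. The closest homological results known to us concern particular graphs. The Khovanov homology of the $2$-cable detects the unknot \cite{He}, as do its colored variants \cite{GW}, and the $\mathfrak{sl}(3)$ Khovanov module detects the planar theta graph \cite{Xie}. Theorem \ref{main} applies to every connected bridgeless graph and uses only the ranks of the homology groups.

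We begin by viewing the projector as an infinite twist \cite{Ro}. For planar graphs the finite twists give alternating links, so the homology follows quickly from theorems of Lee and Shumakovitch. For the converse we use the polynomial action on the projector \cite{CHK,Ho} to show that thinness passes from $\Gamma$ to the twisted boundaries of its connected subgraphs. As in \cite{He} we then pass to double branched covers, which are L-spaces. Following Greene and Watson \cite{GrW}, formulas of Mullins and Rustamov relate their correction terms to the Jones polynomial. Finally we expand the Euler characteristic at $q^2=-1$. Two inequalities, one for the linking form and one for the correction terms, show that the contributions of non-planar subgraphs cannot cancel.

\section{Ribbon graphs and their invariants}

This section fixes notation and recalls the construction of \cite{CHK}. We write $\F=\Z/2$ and
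$$[2]=q+q^{-1},\qquad z=-q^2,\qquad Q=[2]^2=-(1-z)^2/z .$$

\subsection{Ribbon graphs}\label{ribbon}
A \emph{ribbon graph} $\Gamma$ is a compact oriented surface $S\subset S^3$ divided into vertex disks and edge bands. It is \emph{planar} if $S$ lies in an embedded sphere. Subgraphs contain all of the vertices and are identified with their edge sets. A subgraph $H$ has a surface $S_H$ and a first Betti number $b(H)$. A \emph{bridge} is an edge which lies on no cycle, and the \emph{core} of $H$ is the result of deleting its bridges.

Orient the edges and let $a_e\colon H_1(S)\to\Z$ be the coefficient of the edge $e$. Let $B$ be the Gordon-Litherland form of $S$ \cite{GL}. For an orientable surface this is the symmetrized Seifert form. Given a vector $N=(N_e)$ of integers, add $N_e$ right-handed half twists to each band $e$. The result is a possibly non-orientable surface $S_N$ with form
$$B_N=B+\sum_e N_e\,a_e^2 .$$
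We call $N$ \emph{even} if all of its entries are even, and we write $N(H)=\sum_{e\in H}N_e$. Twisting a bridge of a connected planar graph does not change the isotopy class of the surface, because some sphere meets the surface only in an arc across that band.

\subsection{The flow polynomial}
For an abstract graph $X$,
$$F_X(Q)=\sum_{H\subset X}(-1)^{|X\setminus H|}Q^{b(H)} .$$
This vanishes if $X$ has a bridge. Otherwise $\mu(X)=(-1)^{b(X)}F_X(0)$ is positive, by contraction and deletion. If $X$ is a connected plane graph, then $QF_X(Q)$ is the chromatic polynomial of its dual.

\subsection{The chain complex}\label{complex}
We work in Bar-Natan's category of dotted cobordisms \cite{BN}, with deformation parameter $\alpha=0$. Let $\one$ denote two parallel strands and $\tb$ the turnback. The projector is the complex
$$P=\big(\one\longrightarrow tq\,\tb\longrightarrow t^2q^3\,\tb\longrightarrow t^3q^5\,\tb\longrightarrow\cdots\big).$$
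The first map is a saddle. The others are alternately the difference and the sum of the dots on the two arcs. The complex $C(\Gamma)$ is the Khovanov complex of the oriented link $\partial S$ with $P$ inserted in each band, and $H(\Gamma)$ is its homology.

The composite of $P$ with a turnback is contractible \cite{CHK}. Consequently $P$ absorbs a crossing up to a shift, and
\begin{equation}\label{shift}
C(\Gamma_N)\simeq (tq^2)^{-N(\Gamma)}\,C(\Gamma)\qquad\text{whenever $S_N$ is orientable.}
\end{equation}
The truncation $P^{(n)}$ of $P$ to degrees $\leq n$ is, up to a shift, homotopy equivalent to the complex of $n$ half twists (see \cite{Ro}). For even $N\geq0$, inserting $P^{(N_e)}$ in each band $e$ gives the homology $(tq^2)^{N(\Gamma)}\Kh(\partial S_N)$. In any given degree this agrees with $H(\Gamma)$ once all $N_e$ are large.

A class of bidegree $t^iq^j$ lies on the \emph{diagonal} $\delta=j-2i$. A link or graph is \emph{thin} if its homology over $\F$ lies on two diagonals $\delta_0\pm1$.

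\subsection{Euler characteristics}
Let $\chi$ denote the graded Euler characteristic, so that $\chi$ of a link is its Jones polynomial and $\chi(\text{unknot})=[2]$. If $\Gamma$ has $v$ vertices, set
$$\psi(H)=[2]^{|H|-v}\chi(\partial S_H),\qquad \Phi(H)=\sum_{H'\subset H}(-1)^{|H\setminus H'|}\psi(H').$$
Both lie in $\Z[z^{\pm1},(1-z)^{-1}]$. Expanding the projectors shows that $\Phi(H)=[2]^{|H|-v}\chi(C(H))$. If $H$ is planar then $\psi(H)=Q^{b(H)}$ and $\Phi(H)=F_H(Q)$. For even $N$, M\"obius inversion and \eqref{shift} give the value of $\psi$ on the twisted surface $S_{H,N}$:
\begin{equation}\label{twist}
\psi(H,N)=\sum_{H'\subset H}z^{-N(H')}\,\Phi(H').
\end{equation}

For a connected oriented surface $S$ with $b_1(S)=b$, put $W_S(z)=(-q)^{-b}\chi(\partial S)/[2]$. This is a Laurent polynomial in $z$. The determinant specialization of the Jones polynomial gives $W_S(1)=\det B$, where the sign can be checked on a Hopf band. So for connected $H$,
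\begin{equation}\label{W}
\psi(H)=(z-1)^{b(H)}\,W_{S_H}(z),\qquad W_{S_H}(1)=\det\big(B|_{H_1(H)}\big).
\end{equation}

\section{Chromatic homology of planar graphs}

In this section we show that the chromatic polynomial determines the homology of a planar graph. An analogous result for a different categorification appears in \cite{LS}.

\begin{theorem}\label{planar}
Let $\Gamma$ be a connected bridgeless planar graph with $b=b(\Gamma)$. Let $\eta=1$ if the dual graph is bipartite and $\eta=0$ otherwise, and put $K(x)=(R_\Gamma(x)-\eta)/(1+x)$. Then
$$H(\Gamma)\cong \eta\,q^{-b}(q^{-1}+q)\,\Z\ \oplus\ q^{-b}K(tq^2)\Big((q^{-1}+tq^3)\,\Z\oplus tq\,\Z/2\Big).$$
In particular $H(\Gamma;\F)$ has Poincar\'e series $q^{-b}(q+q^{-1})R_\Gamma(tq^2)$.
\end{theorem}

\begin{proof}
Let all $N_e$ equal an even number $n>0$. Then $L=\partial S_N$ is a non-split alternating link whose components correspond to the faces of $\Gamma$. Its symmetrized Seifert form is positive definite of rank $b$. By \cite{Lee,Sh1,Sh2}, $\Kh(L)$ is a direct sum of groups
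$$(q^{-1}+q)\,\Z\qquad\text{and}\qquad(q^{-1}+tq^3)\,\Z\oplus tq\,\Z/2,$$
each shifted by a monomial $q^{-b}(tq^2)^i$. There is one summand of the first kind for each unordered partition $\{A,A'\}$ of the components, with $A'$ possibly empty, and it has $i=2\lk(A,A')$.

Each edge between a face in $A$ and a face in $A'$ contributes $-n$ to $2\lk(A,A')$. After the shift by $(tq^2)^{N(\Gamma)}$, the degree of the summand is therefore $n$ times the number of the other edges. This is $0$ for a proper $2$-coloring of the dual graph and at least $n$ otherwise. Letting $n\to\infty$ gives the stated formula for some series $K$. Its Euler characteristic is $q^{-b}[2](\eta+(1+z)K(z))$. Since $\chi(C(\Gamma))=[2]^{1-b}F_\Gamma(Q)=q^{-b}[2]R_\Gamma(z)$, the series $K$ is as claimed.
\end{proof}

\section{Deleting and truncating projectors}

In this section $\Gamma$ is connected, bridgeless and thin, and all coefficients are in $\F$. We show that thinness is inherited by a large family of links.

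\subsection{Labelings}
A \emph{labeling} $\ell$ assigns to each edge an element of $\{0,1,\dots,\infty\}$ or the symbol $\times$. The complex $C(\ell)$ has $P^{(n)}$ in each band labeled $n$, where $P^{(\infty)}=P$, and $q^{-1}\tb$ in each band labeled $\times$. Write $\ell[e\to n]$ for $\ell$ with the label of $e$ changed to $n$. Fix two diagonals $\delta_0\pm1$ supporting $H(\Gamma)$, and call $\ell$ \emph{good} if the homology $H(\ell)$ is supported on them.

Let $x_p$ be the chain map given by a dot at the point $p$. The homotopy which moves a dot through a crossing is standard, see \cite{HN,BLS}. We need the following refinement of it.

\begin{lemma}{(Sliding a Dot)}\label{slide}
Suppose that the edges with finite labels form a forest, and that the edges not labeled $\times$ form a connected subgraph. For points $p,p'$ of the diagram, let $K_{p,p'}$ be $\bigoplus_{k\geq1}(tq^2)^kC(\ell)$ with differential $d+\xi(x_p+x_{p'})$, where $\xi$ is the identity map from each summand to the next. Then
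$$H(K_{p,p'})\cong\bigoplus_{k\geq1}(tq^2)^kH(\ell).$$
\end{lemma}

\begin{proof}
Filter by $k$. The filtration is finite in each degree, so a homotopy equivalence which intertwines the dots induces a quasi-isomorphism of the complexes $K_{p,p'}$. In particular we may replace the finite truncations by crossings. We claim that three moves of $p$ preserve the homology.

\emph{Through a crossing.} Let $r$ be the new position, and let $h$ be the saddle opposite to the differential at this crossing. It commutes with all dots, $h^2=0$, and
$$dh+hd=x_p+x_r,\qquad h(x_p+x_r)=0.$$
Hence $1+\xi h$ is an isomorphism $K_{p,p'}\to K_{r,p'}$.

\emph{Along a projector.} Let $\pi\colon P\to\one$ be the projection. The maps $\pi\otimes\mathrm{id}$ and $\mathrm{id}\otimes\pi$ from $P\otimes P$ to $P$ are homotopy equivalences. They intertwine a dot between the two projectors with a dot above $P$ and a dot below $P$, respectively.

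\emph{Across a projector.} Up to a shift, $P$ is equivalent to its composite with a crossing, and the equivalence commutes with the dots at the four endpoints. The first two moves then carry $p$ to the diagonally opposite endpoint.

Thus $p$ may be moved between any two corners of a projector. Each tree of the forest spans a disk. The point $p$ can travel around the boundary of this disk and pass to another disk along any band labeled $\infty$. By connectivity it can be moved to $p'$, and then the differential is $d$.
\end{proof}

\subsection{Finite generation}
There is a chain map $u\colon P\to P$ of bidegree $t^{-2}q^{-4}$, which is a saddle on the term of degree $2$ and the identity on the higher terms \cite{CHK}. It preserves $\delta$. Let $D(\ell)$ be the graded dual of $C(\ell)$, with the same bigrading. It is finitely generated over the polynomial ring in the maps $u_f$ dual to $u$, one for each edge $f$ labeled $\infty$ (compare \cite{Ho}).

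Fix an edge $e$ and write $D_n=D(\ell[e\to n])$. Then $D_0\subset D_1\subset\cdots$ have union $D_\infty$, and $D_{n+1}/D_n\cong(tq^2)^{n+1}D_\times$. Let $A$ be the polynomial ring in those $u_f$ with $f\neq e$. The complexes $D_n$, for finite $n$, and $D_\times$ are finitely generated over $A$.

\begin{lemma}{(Deletion)}\label{delete}
Let $\ell$ be good, with $\ell(e)=\infty$. If $\ell[e\to\times]$ satisfies the hypotheses of lemma \ref{slide}, then it is good.
\end{lemma}

\begin{proof}
The quotient $D_\infty/D_0$ is dual to the complex $K_{p,p'}$ for $\ell[e\to\times]$, where $p$ and $p'$ lie on the two arcs of the turnback at $e$. By lemma \ref{slide} and a dimension count in each bidegree, all connecting maps of the filtration by the $D_n/D_0$ vanish. So the groups $H(D_n/D_0)$ form an increasing chain of $A$-submodules of $H(D_\infty/D_0)$, whose successive quotients are shifts of $H(D_\times)$ along the diagonals.

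Suppose that $H(D_\times)_\delta\neq0$. Then $H(D_\infty/D_0)_\delta$ is not a Noetherian $A$-module, so its connecting map to the finitely generated module $H(D_0)$ has a kernel. Hence $H(D_\infty)_\delta\neq0$, and $\delta=\delta_0\pm1$.
\end{proof}

\begin{lemma}{(Truncation)}\label{truncate}
Let $Z$ be a set of edges with $e\notin Z$, and let $m\geq1$. Consider the labelings $\ell$ with arbitrary finite labels $\geq m$ on $Z$ and with fixed labels outside $Z\cup\{e\}$. If all $\ell[e\to\infty]$ and all $\ell[e\to\times]$ are good, then there is an $m'$ such that all $\ell[e\to n]$ with $n\geq m'$ are good.
\end{lemma}

\begin{proof}
Replace each $D_n$, and $D_\times$, by its direct sum over this family of labelings. For each $f\in Z$ adjoin two variables to $A$. One acts by the inclusion which raises the label of $f$ by one. The other acts by the dual of $u$ and raises that label by two. They preserve $\delta$, and $D_0$ is finitely generated over the enlarged ring.

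Let $M_n$ be the part of $H(D_n)$ off the diagonals $\delta_0\pm1$. The maps $M_n\to M_{n+1}$ are onto, by the hypothesis on $D_\times$. Their direct limit is zero, by the hypothesis on $D_\infty$. Since $M_0$ is finitely generated, $M_n=0$ for all large $n$.
\end{proof}

\begin{proposition}\label{links}
There is an $m$ such that $\partial S_{H,N}$ is thin for every connected subgraph $H$ and every even $N$ with all entries $\geq m$.
\end{proposition}

\begin{proof}
Choose a spanning tree $T\subset H$ and start with all labels equal to $\infty$. Since $\Gamma$ is bridgeless, lemmas \ref{delete} and \ref{truncate} apply to the edges of $T$ one at a time. They show that the labelings with large finite labels on $T$ and $\infty$ elsewhere are good. By lemma \ref{delete}, these remain good when any set of edges outside $T$ is relabeled $\times$.

List the edges outside $T$ as $f_1,f_2,\dots$. By induction on $k$, lemma \ref{truncate} shows that a labeling is good if its labels are large and finite on $T$, either large and finite or $\times$ on $f_1,\dots,f_k$, and either $\infty$ or $\times$ on the rest. The last step covers $\partial S_{H,N}$. There are only finitely many choices of $T$ and $H$, so one $m$ serves for all.
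\end{proof}

\section{Double branched covers}

This section collects the input from Heegaard Floer homology, which is taken with coefficients in $\F$.

\subsection{Surgery diagrams}\label{surgery}
Let $S$ be the surface of a connected graph, possibly twisted, and let $T$ be a spanning tree. The double cover of $S^3$ branched along the boundary of the disk $S_T$ is again $S^3$. The central arcs of the remaining bands lift to a framed link $J(S,T)$. The following facts are standard \cite{AK,GL}.

Surgery on $J(S,T)$ yields the double cover $Y(S)$ branched along $\partial S$, and the linking matrix is $B$ in the basis of fundamental cycles. Deleting a band outside $T$ deletes a component, and a right-handed half twist in such a band raises the framing of that component by one. Adding $n$ right-handed half twists to a band $e\in T$ amounts to $(-1)$-surgery on $n$ unlinked parallel copies of an unknot, whose linking numbers with $J(S,T)$ are given by $a_e$. If $S$ is an annulus along a knot $K$, then $J(S,T)=K\#K^r$, where $K^r$ is the reverse of $K$.

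\subsection{Correction terms}\label{facts}
Let $Y$ be surgery on a framed link with positive definite linking matrix $B$ of rank $b$. A $\mathrm{Spin}^c$ structure $\s$ on $Y$ is a class of characteristic vectors $c$ modulo $2B\Z^b$. Put
$$d_B(\s)=\min_{c\in\s}\,(c^{\top}B^{-1}c-b)/4 .$$
We call the link \emph{sharp} if $Y$ is an L-space and $d(Y,\s)=d_B(\s)$ for all $\s$. We use the following results.

\begin{enumerate}
\item[(a)] A negative definite $2$-handle cobordism from $Y_1$ to $Y_2$, both rational homology spheres, induces an isomorphism on $HF^\infty$ in each $\mathrm{Spin}^c$ structure. Hence $d(Y_2)\geq d(Y_1)+(c_1^2+b_2)/4$, and in particular $d(Y,\s)\leq d_B(\s)$ \cite[\S9]{OS1}. A cobordism with $b_2^+>0$ induces zero on $HF^\infty$ \cite{OS4}.
\end{enumerate}

So an L-space is sharp exactly when the non-negative \emph{defect} $\sum_\s(d_B(\s)-d(Y,\s))$ vanishes. For $J(S,T)$ the defect does not depend on $T$, and we may speak of sharp surfaces.

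\begin{enumerate}
\item[(b)] If $S$ is connected and planar, $N\geq0$, and $B_N$ is positive definite, then $S_N$ is a checkerboard surface of a connected alternating diagram, and it is sharp \cite[Theorem 3.4]{OS3}.

\item[(c)] If $S$ is connected and oriented and $\partial S$ is thin, then its reduced homology lies on one diagonal \cite{Sh1}. So the coefficients of $W_S$ all have one sign, and $Y(S)$ is an L-space \cite[Corollary 1.2]{OS3}.

\item[(d)] For an L-space $Y$, the average of the $d(Y,\s)$ is a universal non-zero multiple of the Casson-Walker invariant $\lambda(Y)$ \cite{Ru}. For the double cover of a link with non-zero determinant, signature $\sigma$ and Jones polynomial $V$, one has $\lambda=\sigma/4-V'(-1)/6V(-1)$ \cite[Theorem 5.1]{Mu}. Suppose that $S$ is as in (c) and $B$ is positive definite of rank $b$. Then $\sigma=b$ and $|H_1(Y(S))|=W_S(1)=\det B$. Therefore
\begin{equation}\label{casson}
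\sum_\s d(Y(S),\s)=\kappa\,W_S'(1)+\kappa'\,b\det B
\end{equation}
for universal constants $\kappa\neq0$ and $\kappa'$.

\item[(e)] A knot with an L-space surgery is prime or trivial \cite{Kr}.

\item[(f)] Let $J$ be a link with zero linking numbers, all of whose large surgeries are L-spaces. If $d(S^3_{1,\dots,1}(J))=0$, then $J$ is the unlink. This is stated in \cite[\S1]{GLLM} and builds on \cite{Liu}.
\end{enumerate}

The next lemma rests on an observation from \cite[\S3]{OS3}: maps between L-spaces are determined by homological data and gradings.

\begin{lemma}{(Lowering a Framing)}\label{lower}
Let $J$ and $J^0$ be framed links with the same positive definite linking matrix $B$, and fix corresponding components. Let the subscript $+$ denote raising the framing of this component by one, and let $-$ denote deleting it. If $J^0$, $J^0_+$, $J^0_-$, $J_+$ and $J_-$ are sharp, then so is $J$.
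\end{lemma}

\begin{proof}
Consider the surgery exact triangle \cite{OS2},
$$HF^+(Y_-)\longrightarrow HF^+(Y)\xrightarrow{\ f\ }HF^+(Y_+)\xrightarrow{\ g\ }HF^+(Y_-),$$
and the triangle for $J^0$. Each map is a sum over the $\mathrm{Spin}^c$ structures on a $2$-handle cobordism. The first cobordism is positive definite and the other two are negative definite. The $\mathrm{Spin}^c$ structures, their restrictions and the numbers $c_1^2$ are computed from $B$, so we identify them for $J$ and $J^0$. When both ends of a negative definite cobordism are L-spaces, (a) shows that each $\mathrm{Spin}^c$ structure maps one tower to another by $U^k$, where $k\geq0$ and
\begin{equation}\label{exponent}
2k=d(\text{target})-d(\text{source})-(c_1^2+1)/4 .
\end{equation}
It follows that $g=g^0$.

The first map for $J^0$ vanishes by (a), so $g^0$ is onto with kernel $HF^+(Y^0)$. Hence $f$ is injective, and $HF^+(Y)\cong\ker g\cong HF^+(Y^0)$ as $\F[U]$-modules. Thus $Y$ is an L-space. By \eqref{exponent}, the exponents of $f$ on the tower of $\s$ exceed those of $f^0$ by $(d_B(\s)-d(Y,\s))/2\geq0$. If this number were positive, then $f$ would kill the bottom element of that tower. So it is zero.
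\end{proof}

\begin{lemma}{(Recognizing a Planar Surface)}\label{recognize}
Let $S$ consist of a disk $S_T$ and at least one further band, and suppose that $S_T$ together with any proper subset of these bands is planar. If $J(S,T)$ is a $0$-framed unlink, then $S$ is planar.
\end{lemma}

\begin{proof}
Enclose each band in a ball which meets $S$ only in that band. The exterior $M$ of $J(S,T)$ is the double branched cover of the complement of these balls. The first ball contains a disk $E$ which meets the band along its central arc, and $\partial E$ lifts to the framing curve of the first component.

This curve bounds a disk in $M$, and no other slope on its torus does. By the equivariant loop theorem \cite{MY}, we may choose the disk to be either invariant under the covering involution or disjoint from its image. The involution acts by $-1$ on the first homology of the torus. It therefore exchanges the two sides of an invariant disk, and a parallel copy of such a disk is disjoint from its image. In either case we obtain an embedded disk downstairs which misses $\partial S$ and the interiors of the balls. After an isotopy its boundary is $\partial E$.

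The union of this disk with $E$ is a sphere. It meets $S$ in one circle running once over the first band, and possibly in further circles inside $S_T$. Remove the latter by surgering the sphere along innermost disks in $S_T$. The sphere then exhibits $(S^3,S)$ as a connected sum of pairs $(S^3,S_1)\#(S^3,S_2)$. Here $S_i$ is isotopic to $S_T$ together with those other bands which lie on one side of the sphere. Each $S_i$ lies in a sphere, and $S$ lies in the connected sum of these two spheres.
\end{proof}

\section{Detection of planarity}

In this section we prove the converse of theorem \ref{planar}.

\begin{theorem}\label{main}
For a connected bridgeless ribbon graph $\Gamma\subset S^3$ the following are equivalent.
\begin{enumerate}
\item The surface $S_N$ is planar for some vector $N$ of integers.
\item The Poincar\'e series of $H(\Gamma;\F)$ is $(q+q^{-1})R_\Gamma(tq^2)$, up to a monomial in $t$ and $q$.
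\item $\Gamma$ is thin, and $\Phi(\Gamma)=\pm q^kF_\Gamma(Q)$ for some $k$.
\end{enumerate}
\end{theorem}

Theorem \ref{planar} and \eqref{shift} show that (1) implies (2), and (2) clearly implies (3). For the rest of the section assume (3). Take an even $m$ as in proposition \ref{links}, so large that $B_N$ is positive definite whenever all $N_e\geq m$.

\begin{lemma}{(Bridges)}\label{bridges}
If $H\subset\Gamma$ has a bridge, then $\Phi(H)=0$. Consequently $\psi(H)$ depends only on the core of $H$.
\end{lemma}

\begin{proof}
Let $H$ be connected with a bridge $e$. Fix even values $N_f\geq m$ for $f\neq e$, and let $N_e=n\geq m$ be even. Write $W_n$ and $Y_n$ for the polynomial and the branched cover associated with $S_{H,N}$. By \eqref{twist} and \eqref{W},
$$W_n=\omega+z^{-n}\gamma,\qquad \gamma=(z-1)^{-b(H)}\sum_{e\in H'\subset H}z^{-N(H'\setminus e)}\,\Phi(H'),$$
where $\omega$ and $\gamma$ are independent of $n$ and lie in $\Z[z^{\pm1},(1-z)^{-1}]$.

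Since $a_e$ vanishes on $H_1(H)$, the form $B_N$ on $H_1(H)$ does not depend on $n$. So the Laurent polynomial $W_{n+2}-W_n=z^{-n}(z^{-2}-1)\gamma$ vanishes at $z=1$. It follows that $\gamma$ and $\omega$ are Laurent polynomials. For large $n$ the supports of $\omega$ and $z^{-n}\gamma$ are disjoint, so by (c) the coefficients of $\gamma$ all have one sign.

The correction terms of $Y_n$ are bounded above by the numbers $d_{B_N}(\s)$, which do not depend on $n$. They are bounded below by those of $Y_m$, by (a), because section \ref{surgery} provides a cobordism from $Y_m$ to $Y_n$ whose form is minus the identity. By \eqref{casson}, the sequence $W_n'(1)=\text{const}-n\gamma(1)$ is bounded. Hence $\gamma(1)=0$, and so $\gamma=0$.

The sum defining $\gamma$ is a polynomial in the variables $z^{-N_f}$, each of which takes infinitely many values. Its coefficients $\Phi(H')$ therefore vanish. Every subgraph with bridge $e$ is contained in a connected subgraph with bridge $e$, which proves the first claim. The second follows from $\psi(H)=\sum_{H'\subset H}\Phi(H')$.
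\end{proof}

Every subgraph has the same core as some connected subgraph. So \eqref{W} now shows that, for every $H$,
\begin{equation}\label{order}
\psi(H)=(z-1)^{b(H)}\big(\det B|_{H_1(H)}+O(z-1)\big).
\end{equation}
In particular $\Phi(\Gamma)$ equals $F_\Gamma(0)\neq0$ at $z=1$. The factor $\pm q^k$ in (3) must then be a power of $z$.

\subsection{An inequality for the linking form}
Let $X$ be a connected abstract graph and let $B$ be any real symmetric form on $H_1(X)$. For $H\subset X$ define an element of $\R[\eps]/(\eps^3)$ by
$$\theta_B(H)=\begin{cases}
1 & b(H)=0,\\
1-\exp(B(c,c)\eps) & H_1(H)=\Z c,\\
\eps^2\det B|_{H_1(H)} & b(H)=2,\\
0 & b(H)\geq3,
\end{cases}$$
and set
$$\Theta(X,B)=(-1)^{b(X)}\sum_{H\subset X}(-1)^{|X\setminus H|}\,\theta_B(H).$$
If $X$ is bridgeless, the constant term is $\mu(X)>0$, and we can write
$$\Theta(X,B)=\mu(X)\exp(r\eps-w\eps^2).$$

\begin{lemma}\label{variance}
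If $X$ is bridgeless then $w\geq0$. If $w=0$, then $B$ is a real linear combination of the forms $a_e^2$. If in addition $B$ is integral, the coefficients may be chosen to be integers.
\end{lemma}

\begin{proof}
Since $\theta_B(H)$ depends only on $H_1(H)$, the sum $\Theta$ vanishes for a graph with a bridge. For an edge $e$ which is neither a loop nor a bridge,
\begin{equation}\label{delcon}
\Theta(X,B)=\Theta(X/e,B)+\Theta(X\setminus e,B).
\end{equation}
We claim also that for real $s$,
\begin{equation}\label{scale}
\Theta(X,B+sa_e^2)=\exp(s\eps)\,\Theta(X,B).
\end{equation}
It suffices to check that for $H\ni e$ the difference $\theta_B(H)-\theta_B(H\setminus e)$ is multiplied by $\exp(s\eps)$. The difference is zero if $e$ is a bridge of $H$, so suppose it is not. If $b(H)=1$, the difference is $-\exp(B(c,c)\eps)$ and $a_e(c)=\pm1$. If $b(H)=2$ and $c$ generates $H_1(H\setminus e)$, the difference is $B(c,c)\eps+O(\eps^2)$, and the determinant increases by $sB(c,c)$. If $b(H)\geq3$, the difference is a multiple of $\eps^2$ independent of $s$. This proves \eqref{scale}.

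Now induct on the number of edges. If all edges are loops, then in the basis of loops
$$\Theta=\exp\Big(\eps\sum_i B_{ii}-\eps^2\sum_{i<j}B_{ij}^2\Big),$$
and the first two claims hold. Otherwise let $e$ be an edge which is not a loop. The graph $X/e$ is bridgeless. If $X\setminus e$ has a bridge, then \eqref{delcon} reduces the claims to $X/e$.

Suppose that $X\setminus e$ is bridgeless. Replacing $B$ by $B+sa_e^2$ adds $s$ to $r$, and changes neither $w$ nor $\Theta(X\setminus e,B)$. Choose $s$ so that $X$ and $X\setminus e$ have the same $r$. The coefficient of $\eps$ in \eqref{delcon} shows that $X/e$ has this $r$ as well. The coefficient of $\eps^2$ then gives
$$\mu(X)\,w(X)=\mu(X/e)\,w(X/e)+\mu(X\setminus e)\,w(X\setminus e).$$
So $w(X)\geq0$, and equality forces $w(X/e)=0$. The first two claims follow by induction.

For the last claim, call $e$ and $f$ equivalent if $a_e=\pm a_f$, and write $B=\sum s_ea_e^2$ using one edge from each class. Fix such an edge $e$ and contract the other edges of its class. Then $e$ lies in no cut with fewer than three edges. By Menger's theorem there are cycles $c,c'$ whose only common edge is $e$; if $e$ is a loop take $c=c'=e$. Thus $s_e=\pm B(c,c')$ is an integer.
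\end{proof}

\begin{lemma}\label{zero}
There is a vector $N$ of integers with $B_N=0$.
\end{lemma}

\begin{proof}
If $H$ is connected and $b(H)=1$, then $S_H$ is an annulus along a knot $K$. By proposition \ref{links} and (c), $K\#K^r$ has an L-space surgery. So $K$ is trivial by (e), and \eqref{twist} gives $\psi(H)=1+z^{-B(c,c)}(Q-1)$.

Put $z=\exp(-\eps)$, so that $Q=O(\eps^2)$. The last formula and \eqref{order} show that $\psi(H)-Q^{b(H)}\equiv\theta_B(H)$ modulo $\eps^3$ whenever $b(H)\geq1$. For forests $\psi(H)=1$. Therefore
$$\Phi(\Gamma)-F_\Gamma(Q)\equiv(-1)^{b(\Gamma)}\big(\Theta(\Gamma,B)-\mu(\Gamma)\big)\pmod{\eps^3}.$$
Since $\Phi(\Gamma)=\exp(r\eps)F_\Gamma(Q)$ for some $r$, we obtain $\Theta(\Gamma,B)=\mu(\Gamma)\exp(r\eps)$. Lemma \ref{variance} now applies with $w=0$.
\end{proof}

\subsection{Completion of the proof}
Modulo $2$, the form $B_N$ is the intersection form of $S_N$. So the surface given by lemma \ref{zero} is orientable of genus zero. By \eqref{shift} it still satisfies (3), so we may assume that $B=0$, and we choose $m$ again for this surface. The preceding proof then shows that $r=0$, that is, $\Phi(\Gamma)=F_\Gamma(Q)$. Let $S^0$ be a planar embedding of the abstract surface $S$. It has the same forms $B_N$ as $S$.

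Suppose that $S$ is not planar, and let $\beta\geq1$ be the least Betti number of a non-planar connected subgraph. For a bridgeless subgraph $K$ put $\Delta(K)=\psi(K)-Q^{b(K)}$. This vanishes if $b(K)<\beta$. Otherwise it is $O((z-1)^{b(K)+1})$, by \eqref{order}. When $b(K)=\beta$, let $c(K)$ be its coefficient of $(z-1)^{\beta+1}$.

The subgraphs with core $K$ correspond to the forests in $\Gamma/K$. Grouping subgraphs by their cores therefore gives
$$0=\Phi(\Gamma)-F_\Gamma(Q)=\sum_K(-1)^{b(\Gamma)-b(K)}\mu(\Gamma/K)\,\Delta(K).$$
The coefficient of $(z-1)^{\beta+1}$ yields
\begin{equation}\label{sum}
\sum_{b(K)=\beta}\mu(\Gamma/K)\,c(K)=0 .
\end{equation}
Each $\Gamma/K$ is bridgeless, so the weights $\mu(\Gamma/K)$ are positive.

Let $H$ be connected with core $K$ and $b(H)=\beta$, and let $N$ be even with entries $\geq m$. Compare \eqref{twist} for $S$ and for $S^0$. The terms in which $H'$ has a bridge vanish for both, and those with $b(H')<\beta$ agree. Only $H'=K$ remains, so
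$$(z-1)^\beta\big(W_{S_{H,N}}-W_{S^0_{H,N}}\big)=z^{-N(K)}\Delta(K).$$
The surface $S^0_{H,N}$ is sharp by (b). By \eqref{casson}, the defect of $S_{H,N}$ is therefore $-\kappa\,c(K)$. Defects are non-negative, so all of the $c(K)$ have the same sign, and by \eqref{sum} they all vanish. Thus $S_{H,N}$ is sharp for all such $H$ and $N$.

Now take $H$ to be non-planar, and choose a spanning tree $T\subset H$. Let $N^*$ equal $m$ on the bridges of $H$, zero on the other edges of $T$, and arbitrary positive integers on $H\setminus T$. Then $B_N$ is positive definite on $H_1(H)$ for every $N\geq N^*$. Start from a large even $N\geq N^*$ which equals $m$ on the bridges, and lower its entries one unit at a time until it reaches $N^*$.

We claim that $S_{H,N}$ stays sharp. To lower $N_e$, choose a spanning tree which avoids $e$. This is possible because $e$ is not a bridge. The subgraph $H\setminus e$ is planar by the choice of $\beta$, so its twisted surface is sharp by (b). The three corresponding surfaces for $S^0$ are sharp by (b) as well. Lemma \ref{lower} proves the claim.

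Let $S'$ be $S_H$ with $m$ half twists in each bridge. The link $J(S',T)$ has zero linking matrix, and we have shown that it is sharp for every choice of positive framings. By (f) it is the unlink. The subgraphs $H'$ with $T\subset H'\subsetneq H$ are planar, and they remain so when bridges are twisted (section \ref{ribbon}). By lemma \ref{recognize}, $S'$ is planar. Untwisting the bridges shows that $S_H$ is planar. This contradiction completes the proof of theorem \ref{main}. \qed

\section{Examples and Observations}\label{examples}

\subsection{Arbitrary connected graphs}
Contracting a spanning tree $T$ does not change the surface of a ribbon graph, and it leaves a graph $\Gamma/T$ with one vertex and no bridges. This contraction was proposed in \cite{CHK} as an approach to planarity.

\begin{corollary}\label{test}
A connected ribbon graph $\Gamma\subset S^3$ with $b=b(\Gamma)$ is planar if and only if $B(c,c)=0$ for each fundamental cycle $c$ of $T$, and $H(\Gamma/T;\F)$ has Poincar\'e series
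$$q^{-b}(q+q^{-1})\Big(1+\frac{t^2q^4}{1-tq^2}\Big)^{b}.$$
\end{corollary}

\begin{proof}
The flow polynomial of $\Gamma/T$ is $(Q-1)^b$, so the conditions are necessary by theorem \ref{planar}. If they hold, then by theorem \ref{main} some twisting $N$ of the loops is planar. Then $B_N=0$, and the diagonal entries show that $N=0$.
\end{proof}

\subsection{The original conjecture}
The conjecture in \cite{CHK} states that $\Gamma$ is planar if and only if $H^i(\Gamma)=0$ for $i<0$ and $H^0(\Gamma)$ is free of rank $2$. By theorem \ref{planar}, the group $H^0$ of a connected bridgeless planar graph has rank $1+\eta$. For the planar theta graph this is $1$. In the other direction, the lowest non-zero group of the framed trefoil computed in the appendix of \cite{CHK} is $\Z^2$, in degree $-6$. By \eqref{shift}, three left-handed full twists move it to degree $0$. So the conjectured condition is neither necessary nor sufficient, and theorem \ref{main} replaces it by a condition on all degrees.

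\subsection{The genus}
Take the planar graph with two vertices joined by $2k$ edges. Add a right-handed half twist to $k$ of the bands and a left-handed half twist to the other $k$. The resulting surface is orientable with two boundary components, so it has genus $k-1$. By \eqref{shift} its homology is that of the planar graph. Hence the homology does not determine the genus, and the twisting in theorem \ref{main} cannot be removed.

\subsection{Two questions}
Theorem \ref{main} compares the homology of $\Gamma$ with the flow polynomial of its own underlying graph. We do not know whether a non-planar embedding which cannot be untwisted may share its non-zero homology with a planar graph having a different flow polynomial. Also, if a sphere meets the underlying graph of $\Gamma$ transversely in a single point of an edge, then the projector on that edge meets only turnbacks and $H(\Gamma)=0$. We have not proved that this is the only way in which the homology can vanish.

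\end{document}
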